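# Bertrand's theorem on surfaces of revolution with a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rotationally symmetric systems on a surface, consisting of a metric, a potential and a magnetic field, in which all bounded orbits are closed. The metric may be Riemannian or Lorentzian and may have equators, and the forces are only assumed continuous. On each component of the region swept out by bounded orbits, the system is a gravitational system, an oscillator, a Tannery surface, or a member of one explicit four-parameter family with nonvanishing magnetic field. This solves the electromagnetic Bertrand problem. In the Riemannian case, a magnetic field that is nonzero at one point of this region forces the system to belong to the last family on the whole surface.

## 1. Introduction

### 1.1. Classical results

Bertrand [1] showed that Newton's and Hooke's laws are the only central attractions in the plane under which every bounded orbit closes. Darboux [2] carried the question over to surfaces of revolution, and Perlick [3] and Santoprete [4] returned to it; see [5] for the history. Our starting point is the following result, stated in our notation.

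**Theorem 1** (Zagryadskii, Kudryavtseva, Fedoseev [6]). *Let the metric $dr^2+f^2(r)d\varphi^2$ and the potential $V(r)$ be of class $C^\infty$, with $f>0$ and $f'\ne0$. Put $F=f^{-2}$. Bounded noncircular orbits with nonzero angular momentum exist and are all closed if and only if $V'f'>0$ and, for a suitable primitive $\theta(r)$ of $F$, either*
$$F=\xi^2\theta^2+c,\qquad V=A\theta+V_0,\tag{1}$$
*or*
$$F=\xi^2\theta^2+c+d\theta^{-2},\qquad V=A\theta^{-2}+V_0,\tag{2}$$
*where $\xi>0$ is rational and $c,d,V_0$, $A\ne0$ are real constants.*

### 1.2. Statement of the problem

Let $\mathcal I$ be an open interval, and give $S=\mathcal I\times S^1$ the metric
$$ds^2=dr^2+\frac{d\varphi^2}{F(r)},\qquad F\neq0 .$$
It is Riemannian if $F>0$ and Lorentzian if $F<0$. The *equators* are the parallels where $F'=0$. A particle moves on $S$ under a potential $V(r)$ and a magnetic field $da(r)\wedge d\varphi$. We call $(F,a,V)$ a *system* and assume only that $F,a,V\in C^1$.

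The momentum $K=\dot\varphi/F+a$ and the energy $E=\dot r^2/2+U$ are conserved, and the equations of motion are
$$\ddot r=-U_r,\qquad \dot\varphi=U_K,\qquad U(r,K)=\tfrac12F\,(K-a)^2+V .$$
Any solution is called a trajectory. It is *bounded* if it is defined for all time and stays in a compact set, *circular* if $r$ is constant, and *closed* if it is periodic or at rest.

**Definition 1.** A system is *closing* if

- (∃) it has a bounded noncircular trajectory;
- (∀) all bounded trajectories with $K\notin\Sigma$ are closed, for some closed nowhere dense set $\Sigma\subset\mathbb R$.

For $a=0$ and $\Sigma=\{0\}$ this is the notion used in [6].

**Definition 2.** A *well* with momentum $K$ and energy $E$ is an interval $(r_-,r_+)$ with ends in $\mathcal I$ such that $U(r_\pm,K)=E$ and $U(\cdot,K)<E$ between the ends. It is *regular* if $U_r(r_\pm,K)\ne0$, and then its *apsidal angle* is
$$\Phi=2\int_{r_-}^{r_+}\frac{U_K\,dr}{\sqrt{2(E-U)}} .\tag{3}$$
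The *trapping region* $\mathcal T\subset\mathcal I$ is the union of all wells.

**Remark 1.** Every bounded noncircular trajectory passes through a well. In a regular well $r(t)$ is periodic, and the trajectory is closed exactly when $\Phi\in2\pi\mathbb Q$. A nonregular well carries a bounded nonperiodic trajectory, which either tends to a critical end or reaches it and stays there. Thus (∀) says that all wells with $K\notin\Sigma$ are regular and have $\Phi\in2\pi\mathbb Q$.

A point $r$ lies in $\mathcal T$ exactly when, for some $K$, the function $U(\cdot,K)$ exceeds $U(r,K)$ somewhere on each side of $r$. This condition is open in $K$, so the wells with $K\notin\Sigma$ already cover $\mathcal T$.

### 1.3. Development of the question

The first open problem in [6, §1.4] asks for an extension of Theorem 1 to equators, to Lorentzian metrics, and to a potential acting together with a magnetic field.

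Without a magnetic field, Kudryavtseva and Fedoseev [7, 8] settled the smooth Riemannian case with equators. Zagryadskii [9] settled the Lorentzian case without equators. The Lorentzian case with equators is listed as open by Fedoseev [10].

Without a potential, Kudryavtseva and Podlipaev [11] proved that all slow motions are closed if and only if the curvature is constant and the field is uniform. They state that the *electromagnetic Bertrand problem*, with both forces present, remains open. Closedness on a single energy level is a much weaker condition; see [12].

We solve the electromagnetic problem in both signatures, with equators allowed, for $C^1$ data. The usual method expands $\Phi$ near a circular orbit. With three unknown functions this produces an unwieldy overdetermined system. We instead derive a functional equation between the two ends of a well, show that its solutions are analytic, and then solve it using algebraic function fields.

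Several ingredients come from earlier work. The functional equation comes from Abel inversion [13, §12], which has been applied to Bertrand's theorem before, for instance in [14]. The first part of Lemma 2 is [6, Proposition 3]. The use of $a$ as a coordinate follows [11]. The divisor argument in §4.2 is the idea of Rosenlicht's lemma on units [15].

### 1.4. Some unsolved problems

1. Suppose the closed orbits fill an arbitrary open subset of phase space. Does the classification still hold on the annulus they sweep out? We prove this when the set reaches down to the bottom of a well (Theorem 4) and for analytic systems (Corollary 2), but not in general.
2. Find the relativistic analogue, in which the radial equation is quadratic in both $E$ and $K$.

The results are stated in §2, and the model systems are examined in §3. The technical theorem is proved in §4, and the remaining statements in §5.

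## 2. Statement of the main results

### 2.1. Generalization of Bertrand's theorem to electromagnetic systems

**Definition 3.** We distinguish four types of system on an interval. In the first three, $\xi>0$ is a real constant.

- **Type I (gravitational).** The function $a$ is constant and (1) holds with $A\neq 0$.
- **Type II (oscillator).** The function $a$ is constant and (2) holds with $A\ne0$.
- **Type III (Tannery).** The functions $a$ and $V$ are constant. The function $F$ has exactly one critical point $r_0$, with value $F_0$, and takes each of its other values at exactly two points $r_-<r_0<r_+$. These satisfy
$$F(r_\pm)=\frac{F_0}{\cos^2\big(\tfrac12\xi\sqrt{F_0}\,(r_+-r_-)\big)} .\tag{4}$$
For $F_0<0$ the cosine becomes a hyperbolic cosine.
- **Type IV (magnetic).** We have $a'\ne0$, and in the coordinate $x=a(r)$
$$ds^2=\frac{dx^2}{L^2Q}+\frac QL\,d\varphi^2,\qquad V=\Omega x+V_0,\qquad L=\kappa-\Omega\,Q'(x).\tag{5}$$
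Here $\kappa,\Omega,V_0$ are constants and $Q(x)$ is a polynomial of degree at most 2, with $Q>0$ and $L\ne0$ on the interval.

Types I–III are known; for type III see [16, Chapter 4] and, in the Lorentzian case, [17].

For type IV, define the constants
$$D=Q'^2-2QQ'',\qquad N=\kappa^2-\Omega^2D,$$
and a set $\Lambda$ of at most two numbers as follows.

- If $\Omega\ne0$ and $N>0$, then
$$\Lambda=\left\{\sqrt{\frac{2\Omega^2}{N(\kappa+\nu)}}\ :\ \nu=\pm\sqrt N,\ \ \kappa+\nu>0\right\}.$$
- If $\Omega\ne0$ and $N\le0$, then $\Lambda$ is empty.
- If $\Omega=0$, then $\Lambda$ contains $0$ when $\kappa>0$, and contains $2/\sqrt{\kappa D}$ when $\kappa D>0$.

A system of type I–III is *rational* if $\xi\in\mathbb Q$. A system of type IV is *rational* if $\Lambda\subset\mathbb Q$.

**Theorem 2.** *A system of class $C^1$ is closing if and only if $\mathcal T$ is nonempty and, on each component of $\mathcal T$, the system is rational of one of the types I–IV. In that case every bounded trajectory is closed, whatever its momentum.*

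The part of $S$ outside $\mathcal T$ contains no well, and the definition imposes no further condition on it. In the Riemannian magnetic case there is no such part.

**Theorem 3.** *The Riemannian closing systems whose magnetic field does not vanish identically on $\mathcal T$ are exactly the systems given by (5) on the whole of $\mathcal I$ with $L>0$ and $\varnothing\neq\Lambda\subset\mathbb Q$.*

### 2.2. Geometry of the magnetic Bertrand surfaces

For $L>0$, the system (5) has magnetic field strength $B$ and Gaussian curvature $\mathscr K$ given by
$$B=L^{3/2},\qquad \mathscr K=-\tfrac18Q''\,(N+3L^2).\tag{6}$$

**Example.** Take $Q=1-x^2$ on $(-1,1)$ and $\kappa>2|\Omega|$. The surface is a sphere with two cone points of angles $2\pi\sqrt{L(\pm1)}$, and $\Lambda=\{\frac12|L(1)^{-1/2}\pm L(-1)^{-1/2}|\}$. So the system is closing exactly when both cone angles are rational multiples of $2\pi$. For $\Omega\ne0$, the curvature, field and potential are all nonconstant.

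Such examples also arise by reducing the geodesic flow of the round 3-sphere by a weighted circle action; compare [18]. What is new here is that the family (5) is complete.

**Corollary 1.** *Suppose that a Riemannian closing system has constant curvature and that its magnetic field does not vanish identically on $\mathcal T$. Then the field is uniform, and $V$ is constant unless the surface is flat. Moreover, up to a constant added to $V$:*

*(a) The closing systems on the Euclidean plane are Newton's and Hooke's with $B=0$, and those with constant $B\ne0$ and*
$$V=\tfrac12kr^2,\qquad B^2+4k>0,\qquad B/\sqrt{B^2+4k}\in\mathbb Q .$$

*(b) The closing systems on a straight cylinder of radius $f$ are those with constant $B\ne0$, $V=kr$ and $k/(fB^2)\in\mathbb Q$.*

### 2.3. The technical theorem

**Theorem 4.** *Let $J$ be a well with momentum $K_0$ of a $C^1$ system. Suppose that all wells contained in $J$ with momentum near $K_0$ are regular, and that their apsidal angles are either all equal or all in $2\pi\mathbb Q$. Then the system has one of the types I–IV on $J$.*

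In particular, the system is determined up to type near any strongly stable circular orbit (a nondegenerate minimum of $U(\cdot,K)$) whose neighbouring orbits are closed.

**Corollary 2.** *Suppose that the closed trajectories of an analytic system fill a set of positive measure in phase space. Then either the system has type I, II or IV on all of $\mathcal I$, or $a$ and $V$ are constant and it has type III on some interval.*

## 3. A special case: the four model systems

**Lemma 1.** *Suppose that a system has type I, II or IV on an interval $J$. Then the same formulas hold on $\bar J\cap\mathcal I$, and on any larger interval on which the system is analytic. On these intervals $V$ (types I, II) or $a$ (type IV) is strictly monotone.*

*Proof.* For types I and II, clear denominators and continue the identities. Here $\theta'=F\neq0$, and in type II $\theta\ne0$ because $V$ is finite.

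For type IV, continue the identities $Q(a)F=L(a)$, $a'^2=L(a)^2Q(a)$ and $V=\Omega a+V_0$. Since $F\ne0$, the functions $L(a)$ and $Q(a)$ can only vanish together. If they vanished at $r_1$, we would have $|a'|\le C|a-a(r_1)|$ near $r_1$. Then $a$ would be constant near $r_1$, which is impossible. ∎

**Proposition 1.** *Let a system have one of the types I–IV on $J$. Then every well contained in $J$ is regular. We have $|\Phi|=2\pi/\xi$ for types I and III, and $|\Phi|=\pi/\xi$ for type II. For type IV, the values of $|\Phi|/2\pi$ are exactly the elements of $\Lambda$, and each occurs for all $K$ in some interval.*

*Proof.* **Step 1 (types I–III).** We may take $a=0$, so that $U_K\,dr=K\,d\theta$. In type I, $2(E-U)$ is quadratic in $\theta$. In type II, $2\theta^2(E-U)$ is quadratic in $\theta^2$. In both cases the leading coefficient is $-\xi^2K^2$ and the ends of a well are simple roots. Formula (3) gives the stated angles.

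For type III take $V=0$. For $\lambda\ne0$ put
$$\chi(w)=\tfrac12F_0\cos^{-2}\!\big(\sqrt{F_0}\,w/2\lambda\big).\tag{7}$$
This function is analytic and increasing on $[0,\pi|\lambda|/\sqrt{F_0})$ if $F_0>0$, and on $[0,\infty)$ if $F_0<0$. Differentiation gives
$$\partial_K\,\chi^{-1}(E/K^2)=-\frac{2\lambda}{\sqrt{2E-F_0K^2}}\qquad\text{when }\lambda F_0K>0.\tag{8}$$
Take $|\lambda|=1/\xi$ with this sign. By (4), the width $w=r_+-r_-$ of a well is $\chi^{-1}(E/K^2)$. The derivative $w_E=\sum_\pm|U_r(r_\pm)|^{-1}$ is locally bounded above the bottom level, so every well is regular. Since $\partial_Kr_\pm=-U_K/U_r$, formulas (3) and (8) give
$$\Phi=-\sqrt2\int_{F_0K^2/2}^E\frac{w_K(E',K)\,dE'}{\sqrt{E-E'}}=2\pi\lambda .$$

**Step 2 (type IV: the angle does not depend on the energy).** The polynomial
$$P(x)=2Q\,(E-U)=2(E-\Omega x-V_0)Q-L\,(K-x)^2$$
has degree at most 2, because $L'+\Omega Q''=0$. Hence every well is regular and contains exactly one critical point, a nondegenerate minimum. Integrating around the segment between the roots of $P$, we have
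$$\Phi=\pm\oint\frac{(K-x)\,dx}{Q\sqrt P},\qquad \partial_E\Phi=\mp\oint\frac{(K-x)\,dx}{P^{3/2}}=0 .$$
The last integral vanishes because its integrand is holomorphic outside the segment and is $O(x^{-2})$ at infinity. Therefore $\Phi$ equals its limit at the bottom of the well, which is $2\pi\omega/\sqrt{U_{rr}}$ with $\omega=U_K$.

**Step 3 (type IV: circular orbits).** Put $R=Q/L$, so that $\omega=(K-x)/R$. Direct computation gives
$$1+2\Omega R'=\frac N{L^2},\qquad R''=\frac{NQ''}{L^3},\qquad 2\Omega^2QQ''=L^2-2\kappa L+N,\tag{9}$$
and $U_x=\Omega-\omega-\frac12R'\omega^2$. At a zero of $U_x$, the number $\nu=L(1+R'\omega)$ therefore satisfies $\nu^2=N$, and
$$\omega(L+\nu)=2\Omega L,\qquad U_{xK}=-\frac\nu Q,\qquad U_{rr}=NL-\frac{NQQ''}{2L}\,\omega^2 .\tag{10}$$

Let $\Omega\ne0$. Then $\omega\neq0$, and (9) and (10) give
$$U_{rr}=\omega^2\,\frac{N(\kappa+\nu)}{2\Omega^2}.$$
Conversely, let $\nu=\pm\sqrt N\ne0$ and $\kappa+\nu>0$. Then $L+\nu\not\equiv0$: otherwise $Q''=0$, contradicting the last identity in (9). Wherever $L+\nu\ne0$, the value $\omega=2\Omega L/(L+\nu)$ gives a zero of $U_x$.

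Let $\Omega=0$. The zeros of $U_x$ are $\omega=0$, where $U_{rr}=\kappa^3$, and $\omega=-2\kappa/Q'$, where $U_{rr}=\omega^2\kappa D/4$.

In both cases the values of $|\omega|/\sqrt{U_{rr}}$ at nondegenerate minima form exactly the set $\Lambda$. Each such minimum persists, with the same $\nu$, for nearby $K$. ∎

## 4. Proof of the technical theorem

Write
$$U=\tfrac12FK^2-GK+W,\qquad \gamma=(F,G,W).$$
The curve $\gamma(r)$ and the triple $(F,a,V)$ determine each other analytically. Let $J=(\alpha_-,\alpha_+)$, let $K$ range over a small interval around $K_0$, and put $E_1(K)=\min_\pm U(\alpha_\pm,K)$.

### 4.1. The equation for the turning points

**Lemma 2.** *On $\bar J$, the derivative $U_r(\cdot,K)$ vanishes on a segment $M(K)$, possibly a point. It is negative to the left of $M(K)$ and positive to the right. Let $E_0(K)$ be the value of $U$ on $M(K)$. There is a constant $\lambda$ such that the wells with $E_0(K)<E<E_1(K)$ satisfy*
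$$\int_{r_-}^{r_+}U_K\,dr=2\lambda\sqrt{2(E-E_0(K))}.\tag{11}$$

*Proof.* Since $J$ is regular, $U_r\ne0$ near $\alpha_\pm$, and for $K$ near $K_0$ the set $\{U<E_1(K)\}\cap J$ is a well. Let $E^*$ be the largest critical value in this well. Then $\{U\le E^*\}$ is a segment.

Suppose that $E^*>\min U$. If $\{U<E^*\}$ is the interior of that segment, one of its ends is critical. Otherwise some component of $\{U<E^*\}$ ends at a local maximum. Either way we get a nonregular well, contrary to hypothesis. This proves the first assertion.

The angle $\Phi$ is continuous on the connected set $\{E_0(K)<E<E_1(K)\}$, so it is a constant $2\pi\lambda$. Multiply (3) by $(E'-E)^{-1/2}$ and integrate over $E_0<E<E'$. Fubini's theorem gives (11) at energy $E'$. ∎

The turning points $r_\pm(E,K)$ are of class $C^1$. If $\lambda\ne0$, then (11) shows that $E_0\in C^1$. Put $v=U_K/U_r$ and $v_\pm=v(r_\pm,K)$. Differentiating (11) in $E$ gives
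$$v_+-v_-=\frac{2\lambda}{\sqrt{2(E-E_0(K))}}=-\partial_K(r_+-r_-).\tag{12}$$
If $\gamma\in C^2$ near $r_\pm$, we may differentiate once more. With
$$u=\frac{v_r}{U_r}=\frac{U_{rK}U_r-U_KU_{rr}}{U_r^3},$$
this eliminates $E_0$:
$$u_+-u_-=-\frac{(v_+-v_-)^3}{4\lambda^2}\quad(\lambda\ne0),\qquad u_+=u_-\quad(\lambda=0).\tag{13}$$

Call two distinct points of $J$ *twins* if $\gamma$ takes the same value at both.

**Lemma 3.** *If $r_1\in J$ has no twin and $\gamma'(r_1)\ne0$, then $\gamma$ is analytic near $r_1$.*

*Proof.* For all but finitely many $K$ near $K_0$, both $U_r(r_1,K)$ and $U_K(r_1,K)$ are nonzero. Then $r_1$ is one end of a well; let $\rho(K)$ be the other end. The function $\rho$ is not constant on any interval, since $r_1$ has no twin. So we can choose distinct $K_1,K_2,K_3$ with $\rho'(K_i)\ne0$. With $\rho_i=\rho(K_i)$, this means that $U_K(\rho_i,K_i)\ne U_K(r_1,K_i)$.

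For $r$ near $r_1$, the equation $U(r,K)=U(\rho_i,K)$ therefore has a root $K_i(r)$ near $K_i$ that is an analytic function of $\gamma(r)$. Apply (12) to the well with ends $r$ and $\rho_i$. The function $v(\rho_i,\cdot)$ is rational and has no pole at $K_i$, so $v(r,K_i(r))$ is a $C^1$ function of $r$. It is nonzero, so $U_r(r,K_i(r))$ is also $C^1$. These three values determine $\gamma'(r)$ through a Vandermonde system. Hence $\gamma\in C^2$ near $r_1$.

The points $\rho_i$ also satisfy the hypotheses of the lemma, because a twin of $\rho_i$ could only be $r_1$. So $\gamma\in C^2$ near them too, and (13) applies. As $U_K(r_1,K_i)\ne0$, equation (13) expresses $U_{rr}(r,K_i(r))$ as an analytic function of $\gamma(r)$ and $\gamma'(r)$. The same Vandermonde system now gives an analytic differential equation $\gamma''=\mathcal F(\gamma,\gamma')$. Thus $\gamma$ is analytic. ∎

### 4.2. The local technical theorem

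**Proposition 2.** *Let $\gamma$ be analytic near $r_0$. Suppose that $U_r=0$, $U_{rr}>0$ and $U_{rK}\ne0$ at a point $(r_0,K_*)$, and that (11) holds for the small wells near this point. Then the system has type I, II or IV near $r_0$.*

*Proof.* **Step 1 (the involution).** Let $s(r,K)$ be the analytic function defined by
$$s^2=2(U-E_0(K)),\qquad s_r>0 .$$
Then $(s,K)$ are local coordinates, and (11) says that
$$\text{the part of } U_K\,\frac{\partial r}{\partial s}\text{ that is even in } s\text{ equals }\lambda .\tag{14}$$

We work in the field of germs of meromorphic functions at $(r_0,K_*)\in\mathbb C^2$. A bar denotes the automorphism induced by $(s,K)\mapsto(-s,K)$; it fixes $K$ and $U$. Since $U_{rK}\ne0$, the minimum point moves with nonzero speed as $K$ varies. Consequently $(r,\bar r)$ are also local coordinates.

At $s=0$, (14) gives $E_0'=U_K=\lambda s_r$. So $E_0$ is constant if $\lambda=0$. In Steps 2–5 we assume that $E_0$ is **not** a polynomial of degree at most 2. Then $\lambda\ne0$, and (12) and (13) read
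$$v-\bar v=2\lambda/s,\qquad 4\lambda^2(u-\bar u)+(v-\bar v)^3=0 .\tag{15}$$

**Step 2 ($v$ is algebraic over $\mathcal L_0=\mathbb C(K,U)$).** Let $\mathcal M$ be the field generated over $\mathbb C$ by the components of $\gamma,\gamma',\gamma''$. Let $n$ be its transcendence degree, and put $\mathcal L=\mathcal M(K)$. Then $u,v\in\mathcal L$.

Since $r$ and $K$ are independent variables, $\mathcal L$ has transcendence degree $n-1$ over $\mathcal L_0$. The same holds for $\bar{\mathcal L}$. Since $r$ and $\bar r$ are independent variables, $\mathcal M\bar{\mathcal M}$ has transcendence degree $2n$ over $\mathbb C$. So $\mathcal L\bar{\mathcal L}$ has transcendence degree at least $2n-2$ over $\mathcal L_0$. It follows that $\mathcal L$ and $\bar{\mathcal L}$ are algebraically independent over $\mathcal L_0$.

Suppose that $v$ is transcendental over $\mathcal L_0$. Extend it to a transcendence basis of $\mathcal L/\mathcal L_0$, which is then also a transcendence basis of $\mathcal L\bar{\mathcal L}/\bar{\mathcal L}$. The corresponding derivation $\delta=\partial/\partial v$ vanishes on $\bar{\mathcal L}$ and preserves $\mathcal L$. Applying it to (15) gives
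$$4\lambda^2\,\delta u+3(v-\bar v)^2=0 .$$
So $\bar v$ is algebraic over $\mathcal L$, and by independence it is algebraic over $\mathcal L_0$. Applying the bar shows that $v$ is algebraic over $\mathcal L_0$, a contradiction.

**Step 3 ($E_0$ is algebraic and $s\in\mathcal M(K,E_0)$).** The function $E_0=U-2\lambda^2/(v-\bar v)^2$ is algebraic over $\mathbb C(K,U)$, while $U$ is transcendental over $\mathbb C(K,E_0)$. Hence $E_0$ is algebraic over $\mathbb C(K)$.

Let $P$ be the minimal polynomial of $v$ over $\mathcal L_1=\mathbb C(K,E_0,U)$. The bar fixes $\mathcal L_1$, so $\bar v=v-2\lambda/s$ is also a root of $P$. Since $s^2\in\mathcal L_1$, Taylor's formula gives
$$P(T-2\lambda/s)=P_0(T)+s^{-1}P_1(T),\qquad P_0,P_1\in\mathcal L_1[T].$$
Here $P_1$ has the same leading term as $-2\lambda P'$. By minimality $P_1(v)\ne0$. Therefore $s^{-1}=-P_0(v)/P_1(v)$, which lies in $\mathcal M(K,E_0)$.

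**Step 4 (two normal forms).** We show that, for some local complex coordinate $\zeta=\zeta(r)$, one of the following holds:

- (a) $s=\ell(K)\,(\zeta-m(K))$, where $m=q/\ell^2$ is not a Möbius function;
- (b) $s=e^\zeta\ell(K)-e^{-\zeta}\sqrt{q(K)}$, where $q$ is not a square.

Here $\ell\neq0$ and $q$ are polynomials of degree at most 1 and at most 2, respectively.

*Suppose that $E_0$ is rational.* Then $s$ is rational in $K$. Its finite poles are those of $E_0$, so its denominator can be taken independent of $r$. The derivative $s_r=U_r/s$ vanishes at these poles, so it is a polynomial in $K$. If $s$ has degree $j$ at infinity, then $\deg s_r\le\min(j,2-j)\le1$.

By our assumption on $E_0$, the function $s$ is not affine in $K$. So either $s$ has a finite pole, at which $s_r$ vanishes, or $j\ge2$ and $\deg s_r=0$. In both cases $s_r=\zeta'(r)\ell(K)$, and so $s=\ell\,(\zeta-m)$ with $m$ rational.

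From $U_r=\zeta'\ell^2(\zeta-m)$ we see that $q=\ell^2m$ is a polynomial of degree at most 2. If $m$ were Möbius, its pole would be the root of $\ell$ (infinity, if $\ell$ is constant). Then $s$ would be affine in $K$. This proves (a).

*Suppose that $E_0$ is not rational.* Take a finite Galois extension of $\mathbb C(K)$ containing $E_0$, viewed as the function field of a compact Riemann surface. Choose a Galois automorphism $\sigma$ with $\sigma E_0\ne E_0$. By Step 3, the function $s^r=s(r,\cdot)$ lies in $\mathbb C(K,E_0)$ for all but finitely many $r$ near $r_0$. We have
$$(s^r+\sigma s^r)(s^r-\sigma s^r)=2(\sigma E_0-E_0).$$
Both factors have poles only at the poles of $K$, $E_0$ and $\sigma E_0$. Hence the zeros and poles of the first factor lie in a finite set independent of $r$. Its divisor is therefore the same for uncountably many $r$. For these $r$,
$$s^r=c(r)\,b_1-c(r)^{-1}b_2$$
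with fixed functions $b_1,b_2$ and $c(r)\in\mathbb C\setminus\{0\}$.

Using two values of $r$ with different $c^2$, we see that $b_1$ and $b_2$ lie in $\mathbb C(K,E_0)$ and are holomorphic at $K_*$. They are linearly independent, because the zero of $s^r$ moves with $r$. The two coefficients can thus be read off from $s$ at two fixed values of $K$, and they are holomorphic in $r$. By the identity theorem, $s=e^\zeta b_1-e^{-\zeta}b_2$ for all $r$, with $\zeta(r)$ holomorphic and $\zeta'\ne0$. Then
$$2U=e^{2\zeta}b_1^2+e^{-2\zeta}b_2^2+2(E_0-b_1b_2).$$
So $b_1^2$, $b_2^2$ and $E_0-b_1b_2$ are polynomials of degree at most 2.

The field $\mathbb C(K,E_0)=\mathbb C(K,b_1b_2)$ is therefore quadratic over $\mathbb C(K)$. Its nontrivial automorphism changes the sign of exactly one $b_i$. The other one is rational, hence a polynomial of degree at most 1. Replacing $\zeta$ by $\pi i-\zeta$ if necessary, we obtain (b).

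**Step 5 (types I and II).** In case (b), define $m(K)$ by $e^{2m}=\sqrt q/\ell$, so that $s=2e^m\ell\sinh(\zeta-m)$. In both cases $m'\ne0$, and the involution is the reflection $\zeta\mapsto2m(K)-\zeta$. Put $\epsilon=0$ in case (a) and $\epsilon=1$ in case (b), and set
$$\eta=U_K\frac{dr}{d\zeta}=F\,(K-a)\frac{dr}{d\zeta},\qquad \psi=\eta_{\zeta\zeta}-\epsilon\eta .$$
Both functions are affine in $K$. By (14), $\eta-\lambda s_\zeta$ is odd about $\zeta=m(K)$. Since $s_\zeta$ solves $y''=\epsilon y$, the function $\psi$ is odd about $m(K)$ as well.

We claim that $\psi\equiv0$. Suppose not. Both $\psi$ and $\psi_{\zeta\zeta}$ are affine in $K$ and vanish at $K=m^{-1}(\zeta)$, so their ratio depends only on $\zeta$. This ratio is even about every point $m(K)$, so it is a constant $\mu^2$. Thus
$$\psi=e^{\mu\zeta}\ell_1+e^{-\mu\zeta}\ell_2\quad(\mu\ne0),\qquad\text{or}\qquad \psi=\zeta\ell_1+\ell_2\quad(\mu=0),$$
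with $\ell_1,\ell_2$ affine in $K$. Setting $\zeta=m$ shows that $e^{2\mu m}$, respectively $m$, is a Möbius function of $K$. In case (a) this is impossible, since $m$ is rational and not Möbius.

In case (b), the form $4\,dm=d\log(q/\ell^2)$ has residue $\pm1$ at a simple root of $q$. This forces $\mu=\pm2$. Hence
$$\eta=\tfrac13\psi+e^\zeta\ell_3+e^{-\zeta}\ell_4$$
with $\ell_3,\ell_4$ affine in $K$. As affine functions of $K$, the functions $\eta$ and $U_K$ are proportional. This is an identity between entire functions of $\zeta$, and $U_K$ has period $\pi i$ in $\zeta$. Shifting $\zeta$ by $\pi i$ and adding, we find that $\psi$ is proportional to $U_K$ too. So $U_K$ vanishes at $\zeta=m(K)$, which gives $\lambda=0$. This contradiction proves the claim.

It remains to use $\psi\equiv0$ together with the equality $\eta=\lambda s_\zeta$ at $\zeta=m$.

In case (a), $\eta=\zeta\ell_3+\ell_4$ and $m\ell_3+\ell_4=\lambda\ell$. Since $m$ is not Möbius, $\ell_3=0$, and so $\eta=\lambda\ell$. Thus $a$ is the constant root of $\ell$, and $F\,dr=\lambda\ell'\,d\zeta$. Now $2U$ equals $\ell^2\zeta^2-2q\zeta$ plus a function of $K$. Reading off $F=U_{KK}$ and $V=U|_{K=a}$ gives (1) with $\xi=1/|\lambda|$.

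In case (b), $\eta=e^\zeta\ell_3+e^{-\zeta}\ell_4$ and $\ell_3+\ell_4\ell/\sqrt q=2\lambda\ell$. Since $\sqrt q$ is irrational, $\ell_4=0$, and so $\eta=2\lambda\ell e^\zeta$. Again $a$ is the root of $\ell$, and $\theta=2\lambda\ell'e^\zeta$ is a primitive of $F$. Reading off $F$ and $V$ gives (2) with $\xi=1/(2|\lambda|)$.

In both cases $A\ne0$. Otherwise $U_r=\frac12F'(K-a)^2$, and $U_{rK}$ would vanish wherever $U_r$ does. All constants can be taken real. In case (a) this is clear. In case (b), $V$ is a real rational function of a real primitive of $F$ with a single pole, so that pole is real.

**Step 6 ($E_0$ is a polynomial of degree at most 2).** Now $U-E_0$ is quadratic in $K$, with a double root $z$ equal to the momentum of the circular orbit at $r$. Use $z$ as the coordinate, reversing $r$ if necessary so that $r_z=dr/dz>0$. Then
$$U=E_0(K)+\frac{(K-z)^2}{2h(z)},\qquad s=\frac{z-K}{\sqrt{h(z)}},\qquad h>0 .$$
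Put $\omega=E_0'(z)$, an affine function of $z$. Then $F=\omega'+1/h$ and $U_K=\omega(z)-F(z)(z-K)$.

The coefficient of $s^{j-1}$ in $U_K\,\partial r/\partial s$ is the residue of $U_Ks^{-j}r_z\,dz$ at $z=K$. Put $g=Fr_zh^{3/2}\neq0$. For $j=1,3,5$, condition (14) gives
$$\omega r_z\sqrt h=\lambda,\qquad \lambda h''=2g',\qquad \lambda(h^2)''''=4(gh)''' .\tag{16}$$

If $\lambda=0$, then $\omega=0$, $g$ is constant and $h'''=0$. Also $a=z$, $V$ is constant, and $ds^2=g^2dz^2/h+h\,d\varphi^2$. This is (5) with $\Omega=0$, $L=g^{-2/3}$ and $Q=Lh$.

Let $\lambda\ne0$ and put $\ell=g/\lambda$. By (16),
$$\omega\ell=1+\omega'h,\qquad h''=2\ell' .$$
Differentiating the first identity twice and using the second gives $\omega\ell''=0$. So $\ell$ is affine and $h$ has degree at most 2. Moreover,
$$F=\frac{\omega\ell}h,\qquad a=z-\frac h\ell,\qquad V=E_0(z)-\frac{\omega h}{2\ell}.$$
The quantity $\Delta=\ell^2-\ell h'+\ell'h$ is constant, and $\omega'\Delta=-\ell'$. Hence $\ell+\omega\Delta$ is constant too. Differentiation gives
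$$\frac{da}{dz}=\frac\Delta{\ell^2},\qquad \frac{dV}{dz}=\frac{\ell+\omega\Delta}{2\ell^2}.$$

If $\Delta=0$, then $a$ and $\ell$ are constant and $h=\ell\,(z-a)$. The function $\theta=-2\lambda h^{-1/2}$ is a primitive of $F$. We have $F=\theta^2/4\lambda^2+\omega'$ and $V=h/2\ell^2+V_0$. This is type II.

If $\Delta\ne0$, then $V=\Omega a+V_0$ for a constant $\Omega$. The coordinate $x=a$ is a Möbius function of $z$ with denominator $\ell$. With $c=(\Delta/\lambda)^{2/3}$, the functions
$$L=c\,\omega/\ell,\qquad Q=c\,h/\ell^2$$
are polynomials in $x$ of degree at most 1 and at most 2. They satisfy $F=L/Q$ and $(dx/dr)^2=L^2Q$. Finally,
$$L\,(K-x)^2+2(\Omega x+V_0)Q=2QU=2QE_0(K)+c\left(\frac{K-z}{\ell}\right)^2$$
has degree at most 2 in $x$. Its cubic coefficient $L'+\Omega Q''$ therefore vanishes. This is type IV. ∎

### 4.3. Proof of Theorem 4

**Step 1 (moving circular orbits).** Suppose that $\gamma'\ne0$ throughout $J$. Then each point is critical for at most two values of $K$. Two twins are therefore the ends of a well for all but finitely many $K$ near $K_0$, so pairs of twins are nested. Since $\gamma$ is an immersion, if there are any such pairs then there is an innermost one.

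Let $J'$ be the interval between the innermost twins, or $J'=J$ if there are none. No point of $J'$ has a twin. By Lemma 3, $\gamma$ is analytic on $J'$.

On some interval of values of $K$, the set $M(K)$ is a single point $c(K)\in J'$. The function $c$ is continuous and takes each value at most twice. Choose $K$ so that $c(K)$ is not an extreme value of $c$. The polynomial $U_r(c(K),\cdot)$ has degree at most 2 and takes both signs, so its roots are simple.

Near $(c(K),K)$, the critical set is thus the graph of a nonconstant analytic function $K=k(r)$. At a point where $k'\ne0$ we have $U_{rr}=-k'U_{rK}\ne0$, and Proposition 2 applies. By Lemma 1, the system has type I, II or IV on all of $J'$, and $V$ or $a$ is strictly monotone there. So the ends of $J'$ are not twins, and $J'=J$.

**Step 2 (a fixed circular orbit).** Suppose now that $\gamma'(r_0)=0$ for some $r_0\in J$. Then $r_0\in M(K)$ for all $K$. Adding constants to $a$ and $V$, we arrange that $a(r_0)=V(r_0)=0$. Then $E_0=F_0K^2/2$, where $F_0=F(r_0)$.

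For $r\in M(K)$, the nonnegative function $U(r,\cdot)-E_0$ vanishes at $K$, so $U_K(r,K)=F_0K$. Let $E\downarrow E_0$ in (11). For $K\ne0$ we find that $M(K)=\{r_0\}$ and $\lambda F_0K>0$. Since $\lambda$ is constant, $K_0\ne0$. Define $\chi$ by (7).

Call $[p_-,p_+]\subset\bar J$ a *Tannery segment* if it contains $r_0$, if $a=V=0$ on it, if $F(p_-)=F(p_+)$, and if
$$F(r_\pm)=2\chi(r_+-r_-)$$
for the ends of each sublevel set of $F$ in it. The point $r_0$ is such a segment. These segments are nested and the closure of their union is again one, so there is a largest, $[p_-,p_+]$. If it is $\bar J$, the system has type III. Suppose instead that it lies in $J$.

By (8) and (12), the functions $r_+-r_-$ and $\chi^{-1}(E/K^2)$ have the same derivative in $K$. They agree on the curve $E=F(p_\pm)K^2/2$, which is transverse to the lines $E=\mathrm{const}$. So they agree just above this curve. Put $t=1/K$, $t_0=1/K_0$, and
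$$\hat U(r,t)=t^2U=\tfrac12F-Gt+Wt^2 .$$
For $t$ near $t_0$, the wells with ends just outside $[p_-,p_+]$ then satisfy
$$\hat U(r_-,t)=\hat U(r_+,t)=\chi(r_+-r_-).\tag{17}$$

By (17), a point $r$ just outside the segment has a twin if and only if the polynomial $\hat U(r,\cdot)$ is constant. Suppose this happens. Between the two twins, the sublevel sets of $\hat U(\cdot,t)$ have lengths independent of $t$. So the integral of $\hat U^2$ between the twins is independent of $t$. Its coefficient of $t^4$ gives $W\equiv0$ there, and then its coefficient of $t^2$ gives $G\equiv0$. This produces a larger Tannery segment, a contradiction.

Hence $\hat U(r,\cdot)$ is nonconstant for all $r$ just outside $[p_-,p_+]$, and $\gamma$ is analytic there by Lemma 3.

**Step 3 (the contradiction).** Fix $\rho>p_+$ close to $p_+$, and take $r<p_-$ very close to $p_-$. Let $T_r$ be the largest interval containing $t_0$ on which
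$$\chi(p_+-r)<\hat U(r,t)<\chi(\rho-r).$$
It is bounded, because $\hat U(r,\cdot)$ is a nonconstant polynomial.

On $T_r$ the function $y(t)=r+\chi^{-1}(\hat U(r,t))$ is analytic, with values in $(p_+,\rho)$. By (17), the identity $\hat U(y(t),t)=\hat U(r,t)$ holds near $t_0$. It therefore holds on the closure of $T_r$.

At an end $t_r$ of $T_r$, either $y=p_+$ or $y=\rho$. The first is impossible, since $\hat U(p_+,\cdot)\equiv\chi(p_+-p_-)<\chi(p_+-r)$. Therefore
$$\hat U(\rho,t_r)=\hat U(r,t_r)=\chi(\rho-r).$$
Let $r\to p_-$. The polynomial $\hat U(\rho,\cdot)$ is nonconstant, so $t_r$ stays bounded. Hence $\hat U(r,t_r)\to\chi(p_+-p_-)$. But $\chi(\rho-r)\to\chi(\rho-p_-)$, which is strictly larger. This contradiction proves Theorem 4. ∎

## 5. The general case of motion

*Proof of Theorem 2.* **Step 1 (necessity).** Let the system be closing, and let $J$ be a component of $\mathcal T$. By Remark 1, $J$ is covered by wells to which Theorem 4 applies. In type III both $a$ and $V$ are constant, while in the other types one of them is strictly monotone. So either all these wells have type III or none does.

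If none does, the system is analytic on $J$. By Lemma 1 it has type I, II or IV on all of $J$.

If all do, then $a$ and $V$ are constant on $J$, and the wells are components of sublevel sets of $F$. Two wells that meet are nested and share their unique critical point. So $J$ is an increasing union of wells and has type III.

Rationality follows from Proposition 1, because $\Sigma$ contains no interval.

**Step 2 (sufficiency).** Every well lies in a component of $\mathcal T$. By Proposition 1 it is regular and has $\Phi\in2\pi\mathbb Q$. By Remark 1, all bounded trajectories are closed. ∎

*Proof of Theorem 3.* The listed systems are closing by Proposition 1. Conversely, let $J$ be a component of $\mathcal T$ on which $a'\not\equiv0$. By Theorem 2 and Proposition 1, it has type IV with $\varnothing\ne\Lambda\subset\mathbb Q$. Here $L>0$ because $F>0$. It remains to show that $J=\mathcal I$.

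Suppose that $J$ has an end $r_1\in\mathcal I$, say the right one. By Lemma 1, formulas (5) hold up to $r_1$. Take $\nu=\sqrt N$ in Step 3 of Proposition 1. Then $\kappa+\nu>0$ and $L+\nu>0$. So for some momentum $K_1$, the model (5) has a nondegenerate minimum at $r_1$, and $U_{rK}\ne0$ there by (10).

Choose $r_2<r_1$ with $U(r_2,K_1)>U(r_1,K_1)$. For a suitable $K$ near $K_1$ this inequality persists, and in addition $U_r(r_1,K)>0$. Then $r_1\in\mathcal T$ by Remark 1, a contradiction. ∎

*Proof of Corollary 1.* The area form of (5) is $L^{-3/2}dx\wedge d\varphi$, and the curvature is $-\frac12L^{3/2}(L^{3/2}R')'$. With (9), this gives (6). So the curvature is constant only if $L'=-\Omega Q''=0$. The field is then uniform, and nonzero curvature forces $\Omega=0$.

On the plane with $B\ne0$, rescale time so that $B=1$. Then $Q=2x$, $L=1$, $\Omega=k$ and $N=1+4k$. For $N>0$ we get $\Lambda=\{\frac12|1\pm N^{-1/2}|\}$, which gives the stated condition.

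If the field vanishes on $\mathcal T$, type III is excluded, because $F=r^{-2}$ has no critical point. Formulas (1) and (2) reduce to Newton's and Hooke's potentials, which must be attracting since a well exists. Every parallel then carries a nondegenerate minimum with $U_{rK}\ne0$. The argument for Theorem 3 gives $\mathcal T=\mathcal I$.

On the cylinder $F$ is constant, which excludes types I–III. In type IV, $Q$ and $L$ are constant, $\Omega=k/(fB)$, and $\Lambda=\{|\Omega/B|\}$. ∎

*Proof of Corollary 2.* The critical levels of $U$ form a null set in phase space. The regular wells form countably many connected families, on each of which $\Phi$ is analytic in $(E,K)$. So $\Phi$ is constant on one of these families.

Let $E^*(K)$ be the largest critical value inside a well of that family. The family continues down to this level. The critical set is locally semianalytic. Hence, on a smaller interval of $K$, the critical points at level $E^*$ are finitely many analytic functions $c_j(K)$, and $U_K(c_j,K)=dE^*/dK$. We claim that $E^*$ is the minimum of $U$ in the well, after shrinking the interval once more.

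If $E^*$ is nonconstant, restrict to an interval where $dE^*/dK\ne0$. If $E^*$ exceeded the minimum, the time spent near the points $c_j$ would tend to infinity as $E\downarrow E^*$, while the remaining time would stay bounded. Then $|\Phi|\to\infty$, which is impossible.

If $E^*$ is constant, then $a(c_j(K))=K$ and $V(c_j(K))=E^*$. By analyticity $V\equiv E^*$, so $U-E^*=\frac12F(K-a)^2$. This is positive at the ends of the well, so $F>0$, and again $E^*$ is the minimum.

Theorem 4 now applies. Lemma 1 extends types I, II and IV to all of $\mathcal I$. In type III, $a$ and $V$ are constant everywhere by analyticity. ∎
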